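\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Om}{\Omega}
\newcommand{\clOm}{\overline{\Omega}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Dp}{D^p}
\newcommand{\Cb}{C_{\rm bdd}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QW}{Q_{\mathcal W}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
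\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title{Resolutivity for $p$-harmonic functions:\\
Sobolev perturbations and the Wiener compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We consider the Dirichlet problem for $p$-harmonic functions on metric spaces, with boundary data on any compactification. We show that a bounded resolutive function remains resolutive when it is multiplied by a bounded quasicontinuous function of finite energy, and when a possibly unbounded such function is added to it. The same holds for Sobolev-resolutivity and (Sobolev)-harmonizability. Consequently, functions of finite energy never affect whether a $Q$-compactification is resolutive. In the opposite direction, for every $p\ne2$ we construct a bounded $p$-harmonic function in the Euclidean ball which extends continuously to no resolutive compactification. Thus the Wiener compactification is not resolutive, which answers a question of Bj\"orn, Bj\"orn and Sj\"odin. Moreover, the ball has no largest resolutive compactification.}

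\bigskip
\noindent{\small\emph{Key words and phrases}: finite energy, harmonizable, metric space, Perron solution, $p$-harmonic function, resolutive, Wiener compactification.}

\medskip
\noindent{\small Mathematics Subject Classification (2020): Primary: 31E05; Secondary: 31C45, 35J92.}

\section{Introduction}

The Perron method assigns an upper and a lower solution of the Dirichlet problem to every function $f$ on the boundary of a bounded domain $\Om$. If they are finite and equal, then $f$ is \emph{resolutive} and the solution is denoted by $Pf$. For the Laplace equation, the resolutive functions are those integrable with respect to harmonic measure, by Brelot~\cite{Brelot}. Bounded resolutive functions can therefore be added, multiplied and pasted together. For $p$-harmonic functions none of this is evident, since a sum of superharmonic functions need not be superharmonic.

Several classes of functions are known to be resolutive in the nonlinear theory. For continuous data in $\R^n$, see Heinonen--Kilpel\"ainen--Martio~\cite{HKM}. Sobolev data, and perturbations of continuous data on small sets, were treated by Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS2}, \cite{BBSdir}, Hansevi~\cite{Hansevi} and Bj\"orn--Bj\"orn--Mwasa~\cite{BBM}, and jump discontinuities by A.~Bj\"orn~\cite{ABjump}. Maeda--Ono~\cite{MO1}, \cite{MO2} proved that Royden type boundaries of Euclidean domains are resolutive, i.e.\ that all continuous functions on them are resolutive. They also studied \emph{harmonizability} and \emph{Wiener solutions} $Wf$, which are the analogues of resolutivity and Perron solutions for functions defined inside $\Om$.

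Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj} developed this theory for arbitrary compactifications $\clOm^1=\Om\cup\bdy^1\Om$ of domains in metric spaces, and introduced the stronger notions of Sobolev-resolutivity and Sobolev-harmonizability. Their main resolutivity theorem \cite[Theorems~1.1(a) and~6.4]{BBSj} says that a quasicontinuous function on $\clOm^1$ is Sobolev-resolutive if it has finite energy, i.e.\ belongs to $\Dp(\Om)$. This is the case $f=0$ of our first result. The definitions and the assumptions on the metric space are given in Section~\ref{sect-prelim}. They cover all bounded domains in $\R^n$ and all $1<p<\infty$.

\begin{thm}\label{thm-main}
Let $k_1,k_2\in\Dp(\Om)$, with $k_1$ bounded.
\begin{enumerate}
\item Assume that $k_1$ and $k_2$ are extended quasicontinuously to a compactification $\clOm^1$, with $k_1$ still bounded. If $f:\bdy^1\Om\to\R$ is bounded and (Sobolev)-resolutive, then $k_1f+k_2$ is (Sobolev)-resolutive and
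\[
 P(k_1f+k_2)=W(k_1Pf+k_2).
\]
\item If $f:\Om\to\R$ is bounded and (Sobolev)-harmonizable, then $k_1f+k_2$ is (Sobolev)-harmonizable and $W(k_1f+k_2)=W(k_1Wf+k_2)$.
\end{enumerate}
\end{thm}

No regularity is required of $f$, and $Pf$ may have infinite energy. We have not found the following consequence in the literature, even for the $p$-Laplace equation in a disc.

\begin{cor}\label{cor-local}
Let $f$ be a bounded function on the metric boundary $\bdy\Om$.
\begin{enumerate}
\item If $f$ is (Sobolev)-resolutive, then so is $\phi f+\psi$ for all $\phi,\psi\in C(\bdy\Om)$.
\item If every point of $\bdy\Om$ has a neighbourhood in which $f$ agrees with some bounded (Sobolev)-resolutive function, then $f$ is (Sobolev)-resolutive.
\end{enumerate}
\end{cor}

Every family $Q\subset\Cb(\Om)$ of bounded continuous functions determines a smallest boundary $\bdy^Q\Om$ to which its members extend continuously. By \cite[Theorem~1.3]{BBSj}, this boundary is Sobolev-resolutive if $Q\subset\Dp(\Om)$, and it is (Sobolev)-resolutive if $Q$ is a vector lattice of (Sobolev)-harmonizable functions containing the constants. We show that functions of finite energy can be adjoined to \emph{any} (Sobolev)-resolutive compactification.

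\begin{thm}\label{thm-Q}
Let $Q\subset\Cb(\Om)$ be arbitrary. Then $\bdy^Q\Om$ is (Sobolev)-resolutive if and only if $\bdy^{Q\setminus\Dp(\Om)}\Om$ is (Sobolev)-resolutive.
\end{thm}

The best conceivable statement would be that $\bdy^Q\Om$ is resolutive whenever all functions in $Q$ are harmonizable. Equivalently, the \emph{Wiener compactification}, which is generated by the family $\QW$ of all harmonizable functions in $\Cb(\Om)$, would be resolutive. This is true for the Laplace equation, see Constantinescu--Cornea~\cite{CC}. The nonlinear case is left open in \cite[Section~8]{BBSj}, where it is argued from the half-plane examples of Llorente--Manfredi--Wu~\cite{LMW} that $\QW$ is unlikely to be a vector lattice. We show that the statement fails for every $p\ne2$, even if $Q$ consists of one $p$-harmonic function.

\begin{thm}\label{thm-ex}
Let $p\ne2$ and $n\ge2$. Let $\Om\subset\R^n$ be a ball or, more generally, a bounded regular domain which is of class $C^1$ near some boundary point. Then there is a bounded $p$-harmonic function $u$ in $\Om$ such that
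\begin{enumerate}
\item $\psi(u)$ is Sobolev-harmonizable for every nondecreasing $\psi\in C(\R)$;
\item $\bdy^{\{u_+\}}\Om$ and $\bdy^{\{u_-\}}\Om$ are Sobolev-resolutive, where $u_\pm=\max\{\pm u,0\}$;
\item $\sin(\pi u/2)$ is not harmonizable.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-ex}
Let $p$, $\Om$ and $u$ be as in Theorem~\ref{thm-ex}.
\begin{enumerate}
\item No compactification to which $u$ extends continuously is resolutive. In particular, the Wiener compactification is not resolutive.
\item There is neither a largest resolutive nor a largest Sobolev-resolutive compactification of\/ $\Om$.
\item In both versions of\/ \cite[Theorem~1.3(a)]{BBSj}, ``vector lattice'' can be replaced neither by ``vector space'' nor by ``lattice''.
\item $\QW$ is neither a vector space nor a lattice, and there are two continuous Sobolev-resolutive functions on $\bdy^{\{u\}}\Om$ whose sum is not resolutive.
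\end{enumerate}
\end{cor}

Thus finite energy cannot be weakened to Sobolev-harmonizability in Theorems~\ref{thm-main} and~\ref{thm-Q}. We do not know whether the boundedness of $f$ is needed for $f+k_2$ to be resolutive in Theorem~\ref{thm-main}.

Section~\ref{sect-prelim} collects the background material. In Section~\ref{sect-energy} we prove an energy estimate in which the energies of the functions being compared do not appear on the right-hand side. It is used in Section~\ref{sect-res} to obtain Theorems~\ref{thm-main} and~\ref{thm-Q} and Corollary~\ref{cor-local}. Section~\ref{sect-per} deals with rapidly oscillating boundary data, and Theorem~\ref{thm-ex} and Corollary~\ref{cor-ex} are proved in Section~\ref{sect-ex}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{Throughout, $1<p<\infty$ and $X$ is a complete metric space with a doubling measure $\mu$ supporting a $(1,p)$-Poincar\'e inequality. The set $\Om\subset X$ is a bounded domain with $C_p(X\setminus\Om)>0$, and $\clOm^1=\Om\cup\bdy^1\Om$ is a compactification of it.}

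\medskip

These are the assumptions of \cite{BBSj}, whose terminology we follow. Results from \cite{BBSj} are quoted with the numbering of its first arXiv version.

The minimal $p$-weak upper gradient of $u$ is denoted by $g_u$; in $\R^n$ it equals $|\nabla u|$. For an open set $G$, the space $\Dp(G)$ consists of the measurable functions with an upper gradient in $L^p(G)$, and $\Np(G)=\Dp(G)\cap L^p(G)$. The functions in $\Np(X)$ vanishing outside $G$ form $\Np_0(G)$. A function $u\in\Np_{\rm loc}(G)$ is a \emph{(super)minimizer} if $\int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu$ for all (nonnegative) $\phi\in\Np_0(G)$. Continuous minimizers are called \emph{$p$-harmonic}.

We use the following standard facts for open sets $G\subset\Om$, see Bj\"orn--Bj\"orn~\cite{BBbook}, \cite{BBnonopen} and \cite[Sections~3 and~5]{BBSj}.

\begin{itemize}
\item[(F1)] Functions in $\Dp_{\rm loc}(G)=\Np_{\rm loc}(G)$ are quasicontinuous, and a.e.\ inequalities between them hold quasieverywhere (q.e.). They are absolutely continuous on $p$-almost every curve, which gives the chain rule
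\[
 g_{\Phi(u_1,\dots,u_m)}\le\sum_{i=1}^m|\bdy_i\Phi(u_1,\dots,u_m)|\,g_{u_i}\quad\text{a.e.}
\]
if $\Phi$ is $C^1$, with bounded derivatives, near the range of $(u_1,\dots,u_m)$.

\item[(F2)] $\Np_0(G)$ is a lattice in which the Lipschitz functions with compact support in $G$ are dense. If $\phi\in\Np(G)$ and $0\le\phi\le w\in\Np_0(G)$ q.e., then $\phi\in\Np_0(G)$. If $w_j\in\Np_0(G)$ and $\|g_{w_j}\|_p\le C$, then there are convex combinations $\tilde w_j$ of $\{w_i\}_{i\ge j}$ converging q.e.\ to some $w\in\Np_0(G)$ with $\|g_w\|_p\le C$. (This is the Friedrichs inequality combined with Mazur's lemma.)

\item[(F3)] A superharmonic function $u$ is lsc-regularized, i.e.\ $u(x)=\essliminf_{y\to x}u(y)$ for all $x$. It is a superminimizer if it is bounded or belongs to $\Dp(G)$. An a.e.\ finite increasing limit of superharmonic functions is superharmonic.

\item[(F4)] Let $k\in\Dp(G)$. There is a unique $p$-harmonic function $H_Gk$ with $H_Gk-k\in\Np_0(G)$; we write $H=H_\Om$. Among all $v$ with $v-k\in\Np_0(G)$ and $v\ge k$ q.e., there is a unique lsc-regularized function $R_Gk$ minimizing $\|g_v\|_{L^p(G)}$. It is superharmonic, and it equals $k$ if $k$ is superharmonic. Moreover, $R_Gk\le R_Gk'$ if $k\le k'$ q.e.
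\end{itemize}

We treat four kinds of solutions simultaneously.

\begin{deff}
For $f:\bdy^1\Om\to\eR$, the class $\UU^P_f$ consists of the superharmonic functions $u$ in $\Om$ which are bounded from below and satisfy $\liminf_{\Om\ni y\to x}u(y)\ge f(x)$ at every $x\in\bdy^1\Om$. For $f:\Om\to\eR$, the class $\UU^W_f$ is defined by requiring instead that $u\ge f$ outside some compact subset of $\Om$. Put $\UU^S_f=\UU^P_f\cap\Dp(\Om)$ and $\UU^Z_f=\UU^W_f\cap\Dp(\Om)$. For $T\in\{P,S,W,Z\}$ let
\[
 \ov Tf=\inf\{u:u\in\UU^T_f\}\quad\text{and}\quad\un Tf=-\ov T(-f).
\]
If these functions are real-valued and equal, they are denoted by $Tf$ and $f$ is called \emph{$T$-resolutive}. For $T=P,S,W,Z$ this means, respectively, that $f$ is resolutive, Sobolev-resolutive, harmonizable and Sobolev-harmonizable.
\end{deff}

\begin{deff}
If $T\in\{P,S\}$, let $E=\bdy^1\Om$ and $Y=\clOm^1$. If $T\in\{W,Z\}$, let $E=Y=\Om$. A function $k:Y\to\eR$ is \emph{quasicontinuous} if for every $\eps>0$ there are an open set $O\subset Y$ and a function $\rho\ge0$ on $\Om$ such that $k|_{Y\setminus O}$ is real-valued and continuous, $\rho\ge1$ in $O\cap\Om$, and $\|\rho\|_{\Np(\Om)}<\eps$. It is \emph{admissible} if, in addition, $k|_\Om\in\Dp(\Om)$.
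\end{deff}

On $\clOm^1$ this is the $\ov C_p$-quasicontinuity of \cite{BBSj}. If $Y=\Om$, then every function in $\Dp(\Om)$ is admissible. A Lipschitz function of finitely many bounded admissible functions is admissible.

The operators $\ov T$ and $\un T$ are monotone and commute with the addition of constants and with multiplication by positive constants. Hence scalar multiples and uniform limits of $T$-resolutive functions are $T$-resolutive. The following results are from \cite[Sections~6, 8 and~9]{BBSj}.

\begin{itemize}
\item[(F5)] $\un Sf\le\un Pf\le\ov Pf\le\ov Sf$ and $\un Zf\le\un Wf\le\ov Wf\le\ov Zf$. Each of these functions is $p$-harmonic or identically $\pm\infty$. If $h$ is bounded and $p$-harmonic, then $Wh=h$.
\item[(F6)] If $k$ is admissible, then $Tk=Hk$. Hence, by Lipschitz approximation, the metric boundary $\bdy\Om$ is Sobolev-resolutive.
\item[(F7)] If $f:\clOm^1\to\R$ is upper semicontinuous, then $\ov Zf\le\ov Sf$. If $f\in C(\clOm^1)$, then $f|_\Om$ is (Sobolev)-harmonizable exactly when $f|_{\bdy^1\Om}$ is (Sobolev)-resolutive.
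\end{itemize}

The $Q$-compactification $\Om\cup\bdy^Q\Om$ is characterized by the property that the functions in $Q$ extend continuously to it and that the extensions separate the points of $\bdy^Q\Om$.

\begin{lem}\label{lem-poly}
Let $Q\subset\Cb(\Om)$. Then $\bdy^Q\Om$ is (Sobolev)-resolutive if and only if every polynomial in finitely many functions from $Q$ is (Sobolev)-harmonizable.
\end{lem}

\begin{proof}
These polynomials extend continuously to $\bdy^Q\Om$, and their boundary values are dense in $C(\bdy^Q\Om)$ by the Stone--Weierstrass theorem. Now use (F7).
\end{proof}

\section{An energy estimate}\label{sect-energy}

The proof of the next lemma uses a concave and a convex change of the dependent variable. Such changes are a classical tool for proving comparison principles, see e.g.\ Barles--Murat~\cite{BM}. Since we have no equation, we work with one-sided variations of the energy.

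\begin{lem}\label{lem-energy}
Let $G\Subset\Om$ be open and let $u,v,k_1,k_2\in\Np(G)$ satisfy $|u-k_1|\le M$ and $|v-k_2|\le M$ q.e. Put $d=(v-k_2)-(u-k_1)$. Assume that $d_+\in\Np_0(G)$ and that
\begin{equation}\label{eq-min}
 \int_Gg_u^p\,d\mu\le\int_Gg_{u+\phi}^p\,d\mu
 \quad\text{and}\quad
 \int_Gg_v^p\,d\mu\le\int_Gg_{v-\phi}^p\,d\mu
\end{equation}
for all $\phi\in\Np_0(G)$ with $0\le\phi\le d_+$ q.e. Then for every $\eps>0$,
\[
 \int_{\{d>\eps\}}(g_u^p+g_v^p)\,d\mu\le C\int_G(g_{k_1}+g_{k_2})^p\,d\mu,
\]
where $C$ depends only on $p$ and $M/\eps$.
\end{lem}

\begin{proof}
We may assume that $M=1$, that $\eps\le1$, and that the functions are real-valued and satisfy the bounds everywhere. Below, $c$ and $C$ are positive constants depending only on $p$. Write $\tilde u=u-k_1$, $\tilde v=v-k_2$, $g=g_{k_1}+g_{k_2}$ and $\delta=\eps/4$. Let
\[
 \alpha(t)=t+\delta(1-t^2),\quad \beta(t)=-\alpha(-t)
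 \quad\text{and}\quad s=(\beta(\tilde v)-\alpha(\tilde u))_+ .
\]
Then $(d-\eps/2)_+\le s\le d_+\le2$. We abbreviate $\alpha'=\alpha'(\tilde u)$ and $\beta'=\beta'(\tilde v)$, both of which lie in $[\frac12,\frac32]$.

The function $\phi=(\alpha')^{p-1}s^p$ is a $C^1$ function $\Phi$ of $(u,v,k_1,k_2)$, with
\begin{align*}
 \Phi_u&=-\Phi_{k_1}=-2\delta(p-1)(\alpha')^{p-2}s^p-p(\alpha')^ps^{p-1},\\
 \Phi_v&=-\Phi_{k_2}=p(\alpha')^{p-1}\beta's^{p-1}.
\end{align*}
All four derivatives are bounded in absolute value by $Cs^{p-1}$. For small $t>0$ we have $0\le t\phi\le d_+$ and $1+t\Phi_u>0$. By (F1) and (F2), $t\phi\in\Np_0(G)$ and
\[
 g_{u+t\phi}\le g_u+tA\quad\text{a.e.},\qquad
 \text{where }A=\Phi_ug_u+\Phi_vg_v+Cs^{p-1}g\in L^p(G).
\]
Insert this into \eqref{eq-min} and differentiate at $t=0$ from the right. This gives $\int_Gg_u^{p-1}A\,d\mu\ge0$. With $a=\alpha'g_u$ and $b=\beta'g_v$, it follows that
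\[
 c\delta\int_Gs^pg_u^p\,d\mu
 \le p\int_Gs^{p-1}a^{p-1}(b-a)\,d\mu+C\int_Gs^{p-1}g_u^{p-1}g\,d\mu .
\]
Replacing $(u,v,k_1,k_2)$ by $(-v,-u,-k_2,-k_1)$ preserves $d$, $s$ and the hypotheses, and interchanges $a$ and $b$. We add the two resulting inequalities. Since $a^{p-1}(b-a)+b^{p-1}(a-b)\le0$, we obtain
\[
 \delta\int_Gs^p(g_u^p+g_v^p)\,d\mu\le C\int_Gs^{p-1}(g_u^{p-1}+g_v^{p-1})g\,d\mu .
\]
H\"older's inequality now yields $\int_Gs^p(g_u^p+g_v^p)\,d\mu\le C\delta^{-p}\int_Gg^p\,d\mu$. Finally, $s>\eps/2$ wherever $d>\eps$.
\end{proof}

The first application replaces, for our purposes, the additivity of superharmonic functions.

\begin{prop}\label{prop-maj}
Let $u$ be superharmonic in $\Om$ with $|u|\le M$. Let $k\in\Dp(\Om)$ and $\eps>0$. Then there are a superharmonic function $U$ in $\Om$ and $w\in\Np_0(\Om)$ such that
\[
 u+k\le U\le u+k+\eps+w\ \text{ a.e.}
 \quad\text{and}\quad \|g_w\|_p\le C\|g_k\|_p,
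\]
where $C$ depends only on $p$ and $M/\eps$. If $u\in\Dp(\Om)$, then also $U\in\Dp(\Om)$.
\end{prop}

\begin{proof}
We have $R_\Om k\ge k$ q.e., $R_\Om k-k\in\Np_0(\Om)$ and $\|g_{R_\Om k}\|_p\le\|g_k\|_p$. We may therefore replace $k$ by $R_\Om k$ and assume that $k$ is superharmonic.

Exhaust $\Om$ by open sets $G_1\Subset G_2\Subset\cdots\Subset\Om$ and let $v_j=R_{G_j}(u+k)$. By (F4),
\[
 k-M\le v_j\le v_{j+1}\le k+M\quad\text{in }G_j .
\]
Hence $U=\lim_jv_j$ is superharmonic in $\Om$, and $U\ge u+k$ q.e. The function $d_j=v_j-u-k$ belongs to $\Np_0(G_j)$ and is nonnegative q.e. If $\phi\in\Np_0(G_j)$ and $0\le\phi\le d_j$ q.e., then $v_j-\phi$ competes in the problem defining $v_j$. As $u$ is a superminimizer, Lemma~\ref{lem-energy} applies to $(u,v_j,0,k)$.

Let $w_j=(d_j-\eps)_+$, extended by zero outside $G_j$. Then $g_{w_j}\le g_u+g_{v_j}+g_k$ a.e.\ in $\{d_j>\eps\}$, and $g_{w_j}=0$ a.e.\ elsewhere. So $\|g_{w_j}\|_p\le C\|g_k\|_p$. By (F2), the q.e.\ limit $w=(U-u-k-\eps)_+$ of $w_j$ belongs to $\Np_0(\Om)$ and satisfies the same bound.

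If $u\in\Dp(\Om)$, then $\|g_{d_j}\|_p\le2\|g_{u+k}\|_p$, and (F2) gives $U-u-k\in\Np_0(\Om)$. Thus $U\in\Dp(\Om)$.
\end{proof}

\begin{deff}
For a.e.\ finite functions $a$ and $b$ on $\Om$, we write $a\le_0b$ if for every $\eps>0$ there is $w\in\Np_0(\Om)$ such that $a\le b+\eps+w$ a.e. We write $a=_0b$ if $a\le_0b$ and $b\le_0a$.
\end{deff}

The relation $\le_0$ is transitive, and such inequalities can be added. Since $\Np_0(\Om)$ is a lattice,
\begin{equation}\label{eq-lattice}
 a\le_0b_i\ \text{ for }i=1,\dots,m
 \quad\Longrightarrow\quad a\le_0\min_ib_i .
\end{equation}

\begin{prop}\label{prop-comp}
Let $u$ and $v$ be $p$-harmonic in $\Om$, and assume that $u-k$ and $v-k$ are bounded for some $k\in\Dp(\Om)$. If $v\le_0u$, then $v\le u$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and $w\in\Np_0(\Om)$ with $v\le u+\eps+w$ a.e., and hence q.e. After truncation, $0\le w\le L:=\sup_\Om|u-v|$. Choose Lipschitz functions $w_j$ with compact support in $\Om$ which converge to $w$ in $\Np(\Om)$ and a.e. Put
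\[
 \rho_j=\min\{|w-w_j|,L\}\quad\text{and}\quad d_j=v-u-\eps-\rho_j .
\]
Then $d_j\le0$ q.e.\ outside $\supp w_j$. Thus $(d_j)_+\in\Np_0(G_j)$ for any open $G_j$ with $\supp w_j\subset G_j\Subset\Om$. Lemma~\ref{lem-energy}, with $k_1=k$ and $k_2=k+\eps+\rho_j$, shows that
\[
 \sup_j\int_{\{d_j>\eps\}}(g_u^p+g_v^p)\,d\mu<\infty .
\]
Since $\rho_j\to0$ a.e., Fatou's lemma gives $u,v\in\Dp(A)$, where $A$ is the open set $\{v>u+2\eps\}$. Consequently, $\phi=(v-u-2\eps)_+\in\Np(\Om)$. As $0\le\phi\le w$ q.e., we get $\phi\in\Np_0(\Om)$, and hence $\phi\in\Np_0(A)$. If $A$ were nonempty, the uniqueness of $H_Av$ would give $v=u+2\eps$ in $A$, which is absurd. So $v\le u+2\eps$, and we let $\eps\to0$.
\end{proof}

\section{Resolutivity and functions of finite energy}\label{sect-res}

\emph{In this section $T$ is any one of $P$, $S$, $W$ and $Z$.}

\medskip

If $|f|\le M$ and $k$ is admissible, then (F6) shows that
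\begin{equation}\label{eq-Hk}
 Hk-M\le\un T(f+k)\le\ov T(f+k)\le Hk+M .
\end{equation}
In particular, both solutions are $p$-harmonic.

\begin{prop}\label{prop-add}
If $f:E\to\R$ is bounded and $k$ is admissible, then
\[
 \ov T(f+k)\le_0\ov Tf+k\quad\text{and}\quad\un Tf+k\le_0\un T(f+k).
\]
\end{prop}

\begin{proof}
By a change of sign, it suffices to prove the first inequality. Let $|f|\le M$. The class $\UU^T_f$ contains the constant $M$ and is closed under finite minima and under Poisson modification in relatively compact open subsets of $\Om$. Thus, given $j$ and $x\in\Om$, it has a member which is continuous near $x$ and less than $\ov Tf+1/j$ near $x$. Covering the sets of a compact exhaustion and taking minima, we find $u_j\in\UU^T_f$ with $|u_j|\le M$ and $u_j\to\ov Tf$ pointwise.

Next choose open sets $O_i\subset Y$ and functions $\rho_i\ge0$ such that $k|_{Y\setminus O_i}$ is continuous, $\rho_i\ge1$ in $O_i\cap\Om$, and $\|\rho_i\|_{\Np(\Om)}<2^{-i}$. In $\Om$, let
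\[
 k_j=\max\{k,-j\}+\sum_{i=j}^\infty i\rho_i .
\]
Then $k_j\ge-j$, $k_j\to k$ a.e., and $\sup_j\|g_{k_j}\|_p<\infty$. For $i\ge j$ we have $k_j\ge i-j$ in $O_i\cap\Om$, while $k_j\ge k$ in all of $\Om$. Therefore the lower limit of $k_j$ at any $x\in Y$ is at least $\min\{k(x),i-j\}$, whether or not $x\in O_i$. Letting $i\to\infty$ gives
\begin{equation}\label{eq-kj}
 \liminf_{\Om\ni y\to x}k_j(y)\ge k(x)\quad\text{for all }x\in Y .
\end{equation}

Fix $\eps>0$, and let $U_j$ and $w_j$ be given by Proposition~\ref{prop-maj} for $u_j$ and $k_j$. Since $U_j\ge u_j+k_j$ a.e.\ and $U_j$ is lsc-regularized, $U_j$ is bounded from below. For the same reason, \eqref{eq-kj} implies that $U_j\ge u_j+k$ everywhere in $\Om$ and that
\[
 \liminf_{\Om\ni y\to x}U_j(y)\ge\liminf_{\Om\ni y\to x}u_j(y)+k(x)\quad\text{for all }x\in Y .
\]
Moreover, $U_j\in\Dp(\Om)$ if $T\in\{S,Z\}$. Hence $U_j\in\UU^T_{f+k}$ in all four cases, and
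\[
 \ov T(f+k)\le u_j+k_j+\eps+w_j\quad\text{a.e.}
\]
The norms $\|g_{w_j}\|_p$ are bounded. We form the convex combinations from (F2) of these inequalities and pass to the limit. This gives $\ov T(f+k)\le\ov Tf+k+\eps+w$ a.e.\ for some $w\in\Np_0(\Om)$.
\end{proof}

It follows that admissible functions may be substituted for constants.

\begin{prop}\label{prop-subst}
Let $I\subset\R^m$ be a compact cube and let $\kappa:Y\to I$ have admissible components. Let $f_t:E\to\R$, $t\in I$, be bounded $T$-resolutive functions with $|f_t-f_{t'}|\le L|t-t'|$. Then $F(x)=f_{\kappa(x)}(x)$ is $T$-resolutive, and
\[
 \pm(TF-Tf_t)\le_0L|\kappa-t|\quad\text{for all }t\in I .
\]
\end{prop}

\begin{proof}
We have $|F-f_t|\le L|\kappa-t|$ on $E$, and the right-hand side is admissible. By Proposition~\ref{prop-add},
\begin{equation}\label{eq-sandwich}
 Tf_t-L|\kappa-t|\le_0\un TF\le\ov TF\le_0Tf_t+L|\kappa-t| .
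\end{equation}
Applying \eqref{eq-lattice} to finer and finer finite nets in $I$, we see that for any constant $C$,
\begin{equation}\label{eq-net}
 a\le_0C|\kappa-t|\ \text{ for all }t\in I\quad\Longrightarrow\quad a\le_00 .
\end{equation}
Hence $\ov TF\le_0\un TF$, and Proposition~\ref{prop-comp} shows that $\ov TF=\un TF$. The last assertion is then \eqref{eq-sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $f$ be $T$-resolutive with $|f|\le M$. Apply Proposition~\ref{prop-subst} with $\kappa=k_1$ and $f_t=tf$. It shows that $k_1f$ is $T$-resolutive and that $\pm(T(k_1f)-k_1Tf)\le_02M|k_1-t|$ for all $t\in I$. Thus $T(k_1f)=_0k_1Tf$, by \eqref{eq-net}. Proposition~\ref{prop-add} now gives
\[
 \ov T(k_1f+k_2)\le_0k_1Tf+k_2\le_0\un T(k_1f+k_2).
\]
By \eqref{eq-Hk} and Proposition~\ref{prop-comp}, $k_1f+k_2$ is $T$-resolutive. Moreover, $T(k_1f+k_2)$ is the only $p$-harmonic function $h$ such that $h-Hk_2$ is bounded and $h=_0k_1Tf+k_2$.

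We can apply this conclusion with $W$ and $Tf$ in place of $T$ and $f$, because $W(Tf)=Tf$. It then characterizes $W(k_1Tf+k_2)$ by the same two properties. Hence $T(k_1f+k_2)=W(k_1Tf+k_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-local}]
Here $T\in\{P,S\}$, and Lipschitz functions on $\clOm$ are admissible. Part (a) follows from Theorem~\ref{thm-main} and uniform approximation.

For (b), cover $\bdy\Om$ by balls $B_1,\dots,B_m$ such that $f=f_i$ on $2B_i\cap\bdy\Om$, where $f_i$ is bounded and $T$-resolutive. If $C$ is large, then $|f-f_i|\le k_i:=C\dist(\,\cdot\,,B_i)$ on $\bdy\Om$. Proposition~\ref{prop-add} and \eqref{eq-lattice} give $\ov Tf-\un Tf\le_02\min_ik_i$. The right-hand side vanishes near $\bdy\Om$ and so belongs to $\Np_0(\Om)$. Thus $\ov Tf\le_0\un Tf$, and Proposition~\ref{prop-comp} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Q}]
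Let $Q_0=Q\setminus\Dp(\Om)$. The necessity is clear from Lemma~\ref{lem-poly}. Conversely, assume that $\bdy^{Q_0}\Om$ is (Sobolev)-resolutive. Consider a polynomial $q(f_1,\dots,f_l,k_1,\dots,k_m)$, where $f_i\in Q_0$ and $k_i\in Q\cap\Dp(\Om)$. For each $t\in\R^m$, the function $q(f_1,\dots,f_l,t)$ is (Sobolev)-harmonizable, by Lemma~\ref{lem-poly}. It depends Lipschitz continuously, in the supremum norm, on $t$ in any cube. By Proposition~\ref{prop-subst}, $q(f_1,\dots,f_l,k_1,\dots,k_m)$ is (Sobolev)-harmonizable. Another application of Lemma~\ref{lem-poly} completes the proof.
\end{proof}

\section{Rapidly oscillating boundary data}\label{sect-per}

\emph{From now on, $X$ is unweighted $\R^n$, $n\ge2$, and $\Om$ is as in Theorem~\ref{thm-ex}.}

\medskip

Regularity of $\Om$ means that $Pf$ attains the boundary values $f$ continuously for every $f\in C(\bdy\Om)$. We use the comparison principle, the convergence theorems and the boundary continuity estimates from \cite[Chapters~6, 7 and~9]{HKM}. Let $\TT=\R/\mathbf{Z}$. The following facts about periodic solutions are essentially known, cf.\ Wolff~\cite{Wolff}.

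\begin{lem}\label{lem-half}
For $\phi\in C(\TT)$ there is a unique bounded $p$-harmonic function in $\{z\in\R^n:z_n>0\}$ with continuous boundary values $\phi(z_1)$. It has the form $U_\phi(z_1,z_n)$, where $U_\phi$ does not depend on $n$ and is $1$-periodic in the first variable. There is a number $\E\phi$ such that
\begin{equation}\label{eq-decay}
 |U_\phi(t,y)-\E\phi|\le C_0\|\phi\|_\infty/y,
\end{equation}
with $C_0=C_0(p)$. The functional $\E$ is monotone and translation invariant, and $\E(a\phi+b)=a\E\phi+b$ for all $a,b\in\R$.
\end{lem}

\begin{proof}
Let $V_1$ and $V_2$ be bounded periodic $p$-harmonic functions in the upper half-plane, continuous up to the boundary, with $V_1\le V_2$ on the boundary. The interior gradient estimate (see Lewis~\cite{Lewis83}) gives $|\nabla V_i(t,y)|\le C\|V_i\|_\infty/y$. Test both equations on $\TT\times(0,\infty)$ with $(V_1-V_2-\eps)_+\min\{1,(\ell+1-y)_+\}$ and subtract. This yields
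\[
 \int_{\{V_1>V_2+\eps,\ y<\ell\}}
 (|\nabla V_1|^{p-2}\nabla V_1-|\nabla V_2|^{p-2}\nabla V_2)\cdot\nabla(V_1-V_2)\,dt\,dy
 =O(\ell^{1-p}).
\]
Letting $\ell\to\infty$ shows that $(V_1-V_2-\eps)_+$ is constant, and hence zero. So $V_1\le V_2$. We refer to this as \emph{periodic comparison}.

Let $M\ge\|\phi\|_\infty$. In the half-space, let $V^+$ be the upper Perron solution with data $\phi(z_1)$ on the hyperplane and $M$ at infinity. Let $V^-$ be the lower Perron solution with $-M$ at infinity instead. Both attain the data at all finite boundary points, and every solution bounded by $M$ lies between them. They inherit the translation invariances of the data, so they are periodic $p$-harmonic functions of $(z_1,z_n)$. By periodic comparison, $V^+=V^-$. This proves existence and uniqueness.

By the gradient estimate, $U_\phi(\,\cdot\,,y)$ has oscillation at most $C_0\|\phi\|_\infty/y$. By periodic comparison with constants, its range shrinks as $y$ increases. This gives \eqref{eq-decay}. The properties of $\E$ follow from uniqueness and periodic comparison.
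\end{proof}

Fix $x^0\in\bdy\Om$ near which $\Om$ is of class $C^1$. After a rotation, the first coordinate vector $e_1$ is tangent to $\bdy\Om$ at $x^0$. Let $\Gamma\subset\bdy\Om$ be a compact neighbourhood of $x^0$, within the $C^1$ part, on which the tangential component $\xi(x)$ of $e_1$ satisfies $|\xi(x)|\ge\frac12$. For a continuous function $F$ on $\bdy\Om\times\TT$ or on $\TT\times\TT$, and a positive integer $N$, put
\[
 F^{[N]}(x)=F(x,Nx_1)\quad\text{and}\quad\widehat F(x)=\E(F(x,\cdot\,)),
\]
where $x_1=x$ in the second case. Both functions are continuous, since $\E$ is $1$-Lipschitz in the supremum norm.

\begin{lem}\label{lem-hom}
\textup{(a)} Let $\F\subset C(\bdy\Om\times\TT)$ be bounded and equicontinuous, and assume that $F(x,\cdot\,)$ is constant whenever $F\in\F$ and $x\notin\Gamma$. For every $\eta>0$ there is $R>0$ such that, for all sufficiently large $N$,
\[
 |PF^{[N]}(y)-\widehat F(x)|\le\eta
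\]
whenever $F\in\F$, $y\in\Om$, $x\in\bdy\Om$ and $|y-x|=\dist(y,\bdy\Om)=R/N$.

\textup{(b)} If $F\in C(\TT\times\TT)$, then $\E F^{[N]}\to\E\widehat F$ as $N\to\infty$.
\end{lem}

\begin{proof}
(a) Let $M$ be a bound for $\F$ and choose $R>2C_0M/\eta$. Suppose that the estimate fails for $F_N$, $y^N$ and $x^N$ along a sequence $N\to\infty$. Passing to a subsequence, we may assume that $F_N\to F$ uniformly, that $x^N\to x$, and that $Nx^N_1\to t_0$ in $\TT$. Then
\begin{equation}\label{eq-contra}
 \liminf_{N\to\infty}|PF^{[N]}(y^N)-\widehat F(x)|\ge\eta .
\end{equation}
The function $PF^{[N]}$ lies between the Perron solutions of $\min_tF(\,\cdot\,,t)$ and $\max_tF(\,\cdot\,,t)$. If $x\notin\Gamma$, both of these have the limit $\widehat F(x)$ at $x$, contradicting \eqref{eq-contra}.

So let $x\in\Gamma$, with inner unit normal $\nu$ and $\xi=\xi(x)$. The domains $N(\Om-x^N)$ converge locally, as $C^1$ graph domains, to the half-space $\{z:z\cdot\nu>0\}$. The functions $v_N(z)=PF^{[N]}(x^N+z/N)$ are $p$-harmonic in them and bounded by $M$. Their boundary values $F(x^N+z/N,Nx^N_1+z_1)$ are equicontinuous, and an exterior cone condition holds uniformly on bounded sets. By the interior and boundary continuity estimates, the $v_N$ are equicontinuous up to the boundary on bounded sets.

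A subsequence therefore converges to a bounded $p$-harmonic function $v$ in the half-space, with continuous boundary values $F(x,t_0+\xi\cdot z)$. By Lemma~\ref{lem-half}, after a rotation and a dilation,
\[
 v(z)=U_{F(x,\cdot)}(t_0+\xi\cdot z,|\xi|\,\nu\cdot z).
\]
Since $N(y^N-x^N)\to R\nu$, we get $PF^{[N]}(y^N)\to U_{F(x,\cdot)}(t_0,|\xi|R)$. By \eqref{eq-decay}, this limit is within $2C_0M/R<\eta$ of $\widehat F(x)$, again contradicting \eqref{eq-contra}.

(b) Let $\eta>0$. The same blow-up argument in the half-plane gives $R$ such that $|U_{F^{[N]}}(x,R/N)-\widehat F(x)|\le\eta$ for all $x\in\TT$ and all large $N$. For large $N$ we also have $|U_{\widehat F}(x,R/N)-\widehat F(x)|\le\eta$. Periodic comparison above the line $y=R/N$ yields $|\E F^{[N]}-\E\widehat F|\le2\eta$.
\end{proof}

We also need to know that finitely many boundary points can be neglected. For related results in bounded domains, see \cite{ABjump}.

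\begin{lem}\label{lem-points}
Let $h\in C(\TT)$, let $\Sigma\subset\TT$ be finite, and put $\beta_r=\min\{1,(2-\dist(\,\cdot\,,\Sigma)/r)_+\}$. Then $\E(h+\beta_r)\to\E h$ as $r\to0$.
\end{lem}

\begin{proof}
As $r\to0$, the functions $U_{h+\beta_r}$ decrease to a bounded $p$-harmonic function $V\ge U_h$, which has the boundary values $h$ outside $\Sigma$. Consider a point of $\Sigma$, say $0$, and let $L=\limsup_{z\to0}V(z)-h(0)\ge0$.

Let $\omega$ be $p$-harmonic in $D=\{z\in\R^2:\frac12<|z|<2,\ z_2>0\}$ with boundary values $\bigl|\log_2|z|\bigr|$. By the strong maximum principle and continuity up to the boundary, $\tau:=\max_{|z|=1}\omega(z)<1$. Given $\eps>0$, comparison in $\rho D$ shows that $V(z)\le h(0)+\eps+L\omega(z/\rho)$ there, for all small $\rho$. Taking $|z|=\rho\to0$ gives $L\le\eps+\tau L$. Hence $L=0$.

Thus $V=U_h$, by Lemma~\ref{lem-half}. By Dini's theorem, $U_{h+\beta_r}\to U_h$ uniformly on the line $y=1$. Periodic comparison above this line completes the proof.
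\end{proof}

The assumption $p\ne2$ enters only through the following theorem. It is due to Wolff~\cite[Lemma~1]{Wolff} for $p>2$ and to Lewis~\cite{Lewis88} for $1<p<2$. See also Akman--Lewis--Vogel~\cite{ALV}.

\begin{thm}\label{thm-Wolff}
If $p\ne2$, then there is a bounded $p$-harmonic function $V(t,y)$ in the upper half-plane, continuous up to the boundary and $1$-periodic in $t$, such that $V(t,y)\to0$ as $y\to\infty$, while $\int_0^1V(t,0)\,dt\ne0$.
\end{thm}

We deduce that $\E$ can imitate the median $\med$ of three numbers. The use of lacunary sums goes back to \cite{Wolff}, and the idea of covering the line by finitely many sets of small $p$-harmonic measure comes from \cite{LMW}.

\begin{lem}\label{lem-med}
Let $p\ne2$ and $\eta>0$. There are pairwise disjoint compact sets $A^0,A^1,A^2\subset\TT$ such that
\[
 |\E\phi-\med(a_0,a_1,a_2)|\le\eta
\]
whenever $\phi:\TT\to[-3,3]$ is continuous and equals a constant $a_i\in[-3,3]$ on $A^i$, $i=0,1,2$.
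\end{lem}

\begin{proof}
If $\E$ were additive, it would be a translation invariant positive linear functional with $\E1=1$. It would then be the Lebesgue integral, contrary to Theorem~\ref{thm-Wolff}. Since $\E$ is odd, there are therefore $\phi_0,\phi_1,\phi_2\in C(\TT)$ with $\sum_i\phi_i=0$ and $\sum_i\E\phi_i\ne0$. Subtracting $\E\phi_i$ from $\phi_i$ and multiplying by a real constant, we arrange instead that
\[
 \E\phi_i=0\ \text{ for }i=0,1,2
 \quad\text{and}\quad\phi_0+\phi_1+\phi_2=4 .
\]
Let $B=\max_i\|\phi_i\|_\infty$ and fix an integer $m>12B^2/\eta$. Define $\sigma_{i,0}=0$ and
\[
 \sigma_{i,l}(x)=\sigma_{i,l-1}(x)+\phi_i(N_lx)/m,\quad l=1,\dots,m,
\]
with $N_l$ chosen as follows. For every $a\in\R$,
\[
 \E((a+\phi_i/m)^2)\le\E(a^2+2a\phi_i/m+B^2/m^2)=a^2+B^2/m^2 .
\]
By Lemma~\ref{lem-hom}(b), we can thus take $N_l$ so large that $\E(\sigma_{i,l}^2)\le\E(\sigma_{i,l-1}^2)+2B^2/m^2$ for all $i$. Then $h_i=\sigma_{i,m}^2$ satisfies $\E h_i<\eta/6$. Since $\sum_i\sigma_{i,m}=4$, the three open sets $\{h_i>1\}$ cover $\TT$.

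Divide $\TT$ into finitely many closed arcs with disjoint interiors, each labelled by an index $i$ for which $h_i>1$ on the arc. Let $\Sigma$ be the set of endpoints. By Lemma~\ref{lem-points}, there is $r>0$ with $\E(h_i+\beta_r)<\eta/6$ for all $i$. Let $A^i$ consist of the points in arcs labelled $i$ whose distance to $\Sigma$ is at least $r$. Then $h_i+\beta_r\ge1$ outside $\bigcup_{l\ne i}A^l$.

If $a_i$ is the largest of $a_0$, $a_1$ and $a_2$, it follows that $\phi\le\med(a_0,a_1,a_2)+6(h_i+\beta_r)$ on $\TT$. This gives the upper bound for $\E\phi$. The lower bound follows by considering $-\phi$.
\end{proof}

\section{The Wiener compactification}\label{sect-ex}

The boundary values of $u$ are built in stages. At stage $j$, the part of the boundary that is still undecided is split into three rapidly alternating pieces, modelled on Lemma~\ref{lem-med}. Two of them receive the values $(-1)^j$ and $3(-1)^j$, and the third remains undecided. The function $\sin(\pi t/2)$ takes both values $\pm1$ on each of the pairs $\{1,3\}$ and $\{-1,-3\}$. For $\sin(\pi u/2)$, the median at every stage is therefore determined by the undecided piece.

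\begin{proof}[Proof of Theorem~\ref{thm-ex}]
A \emph{cutoff} is a continuous function with values in $[0,1]$. For cutoffs, $\theta\ll\chi$ means that $\chi=1$ in a neighbourhood of $\supp\theta$. Let $\Lambda$ be the set of $2$-Lipschitz maps from $[-3,3]$ to itself. The parameter $s$ always ranges over $[-3,3]$.

For $j\ge1$, let $\eta_j=2^{-j-4}$ and let $A^0_j,A^1_j,A^2_j$ be given by Lemma~\ref{lem-med} with $\eta=\eta_j$. Choose cutoffs $\lambda_j'\ll\lambda_j$ on $\TT$ such that $\lambda_j'=1$ on $A^0_j$ and $\supp\lambda_j$ does not meet $A^1_j\cup A^2_j$. Choose a continuous $\gamma_j:\TT\to[0,3]$ which equals $0$ on $\supp\lambda_j$, $1$ on $A^1_j$ and $3$ on $A^2_j$.

\medskip
\emph{Step 1. The construction.}
We shall define $b_j\in C(\bdy\Om)$ and cutoffs $\theta_j,\chi_j$ on $\bdy\Om$ such that
\begin{equation}\label{eq-ind}
 \theta_j\ll\chi_j,\quad\supp\chi_j\subset\Gamma
 \quad\text{and}\quad b_j=0\text{ wherever }\chi_j>0 .
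\end{equation}
The intervals $J_j(x)=\{b_j(x)+s\chi_j(x):|s|\le3\}$ will be nested and contained in $[-3,3]$. For $\psi\in\Lambda$ we write
\[
 \ov\psi_j(x)=\max_{J_j(x)}\psi,\quad
 \un\psi_j(x)=\min_{J_j(x)}\psi
 \quad\text{and}\quad h_j=\un\psi_j+2\theta_j .
\]
These are continuous functions on $\bdy\Om$.

Start with $b_0=0$ and cutoffs satisfying \eqref{eq-ind} and $\theta_0(x^0)=1$. Fix $y^0\in\Om$ with $P\theta_0(y^0)>\frac34$, and let $r_0=\dist(y^0,\bdy\Om)$.

At stage $j\ge1$, choose a cutoff $\zeta_j$ with $\theta_{j-1}\ll\zeta_j\ll\chi_{j-1}$ and put
\[
 F_j^s(x,t)=b_{j-1}(x)+(-1)^j\chi_{j-1}(x)\gamma_j(t)+s\zeta_j(x)\lambda_j(t).
\]
Since $\zeta_j\le\chi_{j-1}$ and $\gamma_j+3\lambda_j\le3$, we have
\begin{equation}\label{eq-nest}
 F_j^s(x,t)\in J_{j-1}(x).
\end{equation}
The function $F_j^s(x,\cdot\,)$ is constant on each $A_j^i$. If $\zeta_j(x)=0$, it does not depend on $s$. If $\zeta_j(x)>0$, then $\chi_{j-1}(x)=1$ and $b_{j-1}(x)=0$, so its values on $A_j^0$, $A_j^1$ and $A_j^2$ are
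\begin{equation}\label{eq-values}
 s\zeta_j(x),\quad(-1)^j\quad\text{and}\quad3(-1)^j .
\end{equation}
For $\psi\in\Lambda$ let
\[
 \ov\Psi_j=\max_s\psi(F_j^s),\quad
 \un\Psi_j=\min_s\psi(F_j^s)
 \quad\text{and}\quad
 \Theta_j(x,t)=\un\Psi_j(x,t)+2\theta_{j-1}(x)\lambda_j'(t).
\]
Let $\F_j$ consist of $\psi(F_j^s)$, $\ov\Psi_j$, $\un\Psi_j$, $\Theta_j$ and the $t$-independent functions $\psi(b_{j-1})$ and $h_{j-1}$, for all $\psi\in\Lambda$ and all $s$. This family satisfies the hypotheses of Lemma~\ref{lem-hom}(a). Hence there are $N_j$ and $0<r_j<r_{j-1}/2$ such that, with $\Om_j=\{y\in\Om:\dist(y,\bdy\Om)>r_j\}$,
\begin{equation}\label{eq-hom}
 |PF^{[N_j]}(y)-\widehat F(x)|\le\eta_j
\end{equation}
whenever $F\in\F_j$, $y\in\bdy\Om_j$, and $x$ is a point of $\bdy\Om$ nearest to $y$. By the comparison principle, it follows for $F,G\in\F_j$ that
\begin{equation}\label{eq-transfer}
 \widehat F\le\widehat G+2\eta_j\text{ on }\bdy\Om
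 \quad\Longrightarrow\quad
 PF^{[N_j]}\le PG^{[N_j]}+4\eta_j\text{ on }\clOm_j .
\end{equation}
We finish stage $j$ by setting
\[
 b_j(x)=F_j^0(x,N_jx_1),\quad
 \chi_j(x)=\zeta_j(x)\lambda_j(N_jx_1),\quad
 \theta_j(x)=\theta_{j-1}(x)\lambda_j'(N_jx_1).
\]
Then \eqref{eq-ind} holds, the last part because $\gamma_j=0$ on $\supp\lambda_j$. Moreover, $(F_j^s)^{[N_j]}=b_j+s\chi_j$. So $J_j(x)\subset J_{j-1}(x)$ by \eqref{eq-nest}, and
\[
 \ov\Psi_j^{[N_j]}=\ov\psi_j,\quad
 \un\Psi_j^{[N_j]}=\un\psi_j
 \quad\text{and}\quad\Theta_j^{[N_j]}=h_j .
\]

The functions $P(b_j+3\chi_j)$ decrease to a $p$-harmonic function $u$ with $|u|\le3$. For every $j$ we have $P(b_j-3\chi_j)\le u\le P(b_j+3\chi_j)$, so all cluster values of $u$ at $x\in\bdy\Om$ lie in $J_j(x)$. Thus the function which equals $\psi(u)$ in $\Om$ and $\ov\psi_j$ on $\bdy\Om$ is upper semicontinuous. Applying (F6) and (F7), also with $-\psi$, we get
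\begin{equation}\label{eq-Z}
 P\un\psi_j\le\un Z\psi(u)\le\ov Z\psi(u)\le P\ov\psi_j
 \quad\text{for all }j\text{ and all }\psi\in\Lambda .
\end{equation}

\medskip
\emph{Step 2. Proof of \textup{(a)}.}
Let $\psi\in\Lambda$ be nondecreasing. We claim that for all $j\ge1$,
\begin{equation}\label{eq-mono}
 P\psi(b_j)-4\eta_j\le\un Z\psi(u)\le\ov Z\psi(u)\le P\psi(b_j)+4\eta_j
 \quad\text{on }\clOm_j .
\end{equation}
Let $j$ be even. Then $\ov\Psi_{j+1}(x,\cdot\,)\le\psi(b_j(x))$ on $A^1_{j+1}\cup A^2_{j+1}$, so the median of its three values is at most $\psi(b_j(x))$. Lemma~\ref{lem-med} and \eqref{eq-transfer} give $P\ov\psi_{j+1}\le P\psi(b_j)+4\eta_{j+1}$ on $\clOm_{j+1}$.

Next compare $\psi(F_j^0)$ with $\un\Psi_j=\psi(F_j^{-3})$. They agree where $\zeta_j(x)=0$. For all other $x$, both have median $\psi(1)$, by \eqref{eq-values}. Lemma~\ref{lem-med} and \eqref{eq-transfer} give $P\psi(b_j)\le P\un\psi_j+4\eta_j$ on $\clOm_j$. Together with \eqref{eq-Z}, this proves \eqref{eq-mono} for even $j$. For odd $j$, the same argument applies with the inequalities reversed, using $\un\Psi_{j+1}$, $\ov\Psi_j$ and the median $\psi(-1)$.

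Letting $j\to\infty$ in \eqref{eq-mono} shows that $\psi(u)$ is Sobolev-harmonizable. Every nondecreasing continuous function on $[-3,3]$ is a uniform limit of multiples of nondecreasing members of $\Lambda$. This proves (a).

\medskip
\emph{Step 3. Proof of \textup{(b)}.}
Let $\psi\in\Lambda$ satisfy $\psi(1)=\psi(3)$, and let $j$ be even. The functions $\ov\Psi_j$ and $\un\Psi_j$ agree where $\zeta_j(x)=0$. For all other $x$, both have median $\psi(1)$, by \eqref{eq-values}. Hence $P\ov\psi_j\le P\un\psi_j+4\eta_j$ on $\clOm_j$, by Lemma~\ref{lem-med} and \eqref{eq-transfer}. Letting $j\to\infty$ in \eqref{eq-Z} shows that $\psi(u)$ is Sobolev-harmonizable. Using odd $j$, we reach the same conclusion if $\psi(-1)=\psi(-3)$.

Every polynomial in $u_-$ is a multiple of a function $\psi(u)$ of the first kind, and every polynomial in $u_+$ is a multiple of one of the second kind. So (b) follows from Lemma~\ref{lem-poly}.

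\medskip
\emph{Step 4. Proof of \textup{(c)}.}
Let $\psi(t)$ be either of the functions $\pm\sin(\pi t/2)$, both of which belong to $\Lambda$. We first show that
\begin{equation}\label{eq-h}
 \widehat\Theta_j\ge h_{j-1}-\eta_j\quad\text{on }\bdy\Om .
\end{equation}
If $\theta_{j-1}(x)=0$, then $\Theta_j(x,\cdot\,)\ge\un\psi_{j-1}(x)=h_{j-1}(x)$, by \eqref{eq-nest}. If $\theta_{j-1}(x)>0$, then $\zeta_j(x)=1$ and $J_{j-1}(x)=[-3,3]$, so that
\[
 h_{j-1}(x)=2\theta_{j-1}(x)-1\in[-1,1].
\]
By \eqref{eq-values}, $\Theta_j(x,\cdot\,)$ then equals $h_{j-1}(x)$ on $A_j^0$, and it takes the values $1$ and $-1$, in some order, on $A_j^1$ and $A_j^2$. Its median is thus $h_{j-1}(x)$, and \eqref{eq-h} follows from Lemma~\ref{lem-med}.

Since $y^0\in\Om_j$, \eqref{eq-h} and \eqref{eq-transfer} give $Ph_j(y^0)\ge Ph_{j-1}(y^0)-4\eta_j$. We also have $Ph_0(y^0)\ge2P\theta_0(y^0)-1>\frac12$ and $\sum_{j\ge1}4\eta_j=\frac14$. Therefore
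\begin{equation}\label{eq-quarter}
 Ph_j(y^0)>\tfrac14\quad\text{for all }j .
\end{equation}

Now let $j$ have the parity for which $\psi((-1)^j)=1$. Let $y\in\bdy\Om_j$, let $x\in\bdy\Om$ be nearest to $y$, and put $e=\E(F_j^0(x,\cdot\,))$. By (a) and (F5), $Zu=u$. Hence \eqref{eq-mono} and \eqref{eq-hom}, applied to the identity map in $\Lambda$, show that $|u(y)-e|\le5\eta_j$.

If $\theta_{j-1}(x)=0$, then $\psi(e)\ge h_{j-1}(x)$, because $e\in J_{j-1}(x)$ by \eqref{eq-nest}. If $\theta_{j-1}(x)>0$, then $|e-(-1)^j|\le\eta_j$ by \eqref{eq-values} and Lemma~\ref{lem-med}, and so $\psi(e)\ge1-2\eta_j\ge h_{j-1}(x)-2\eta_j$. In both cases, using \eqref{eq-hom} for $h_{j-1}$,
\[
 \psi(u(y))\ge h_{j-1}(x)-12\eta_j\ge Ph_{j-1}(y)-13\eta_j .
\]

Let $v\in\UU^W_{\psi(u)}$. For all large $j$ of this parity, we have $v\ge\psi(u)\ge Ph_{j-1}-13\eta_j$ on $\bdy\Om_j$. The comparison principle and \eqref{eq-quarter} give $v(y^0)\ge\frac14-13\eta_j$. Letting $j\to\infty$, we conclude that $\ov W\psi(u)(y^0)\ge\frac14$. As this holds for both choices of $\psi$,
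\[
 \un W(\sin(\pi u/2))(y^0)\le-\tfrac14<\tfrac14\le\ov W(\sin(\pi u/2))(y^0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ex}]
Write $\psi(t)=\sin(\pi t/2)$.

(a) If $u$ extends continuously to a compactification, then so does $\psi(u)$. By Theorem~\ref{thm-ex}(c) and (F7), the boundary values of $\psi(u)$ are not resolutive. This applies to the Wiener compactification, since $u\in\QW$.

(b) By Theorem~\ref{thm-ex}(b), a largest (Sobolev)-resolutive compactification would dominate both $\bdy^{\{u_+\}}\Om$ and $\bdy^{\{u_-\}}\Om$. Then $u=u_+-u_-$ would extend continuously to it, contradicting (a).

(c) Consider the vector space $\{a+bu:a,b\in\R\}$ and the lattice $\{\phi(u):\phi\in C(\R)\text{ is nondecreasing}\}$. Both contain the constants and consist of Sobolev-harmonizable functions, by Theorem~\ref{thm-ex}(a). By (a), neither generates a resolutive compactification. (In particular, ``sublattice'' in \cite[Theorem~8.14]{BBSj} has to be read as ``vector sublattice'', as in the introduction of that paper.)

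(d) We have
\[
 \psi(u)=\psi(u_+)+\psi(-u_-)=\max\bigl\{\psi(\max\{u,-1\}),\psi(\min\{u,-1\})\bigr\}.
\]
By Step~3 above, the two summands and the two functions in the last maximum are Sobolev-harmonizable, whereas $\psi(u)$ is not harmonizable. All these functions extend continuously to $\bdy^{\{u\}}\Om$, so the last assertion follows from (F7).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} {\sc Akman, M., Lewis, J. and Vogel, A.}, On a theorem of Wolff revisited, {\it J. Anal. Math.} {\bf 146} (2022), 487--530.

\bibitem{BM} {\sc Barles, G. and Murat, F.}, Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions, {\it Arch. Ration. Mech. Anal.} {\bf 133} (1995), 77--101.

\bibitem{ABjump} {\sc Bj\"orn, A.}, $p$-harmonic functions with boundary data having jump discontinuities and Baernstein's problem, {\it J. Differential Equations} {\bf 249} (2010), 1--36.

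\bibitem{BBbook} {\sc Bj\"orn, A. and Bj\"orn, J.}, {\it Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Math. {\bf 17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBnonopen} {\sc Bj\"orn, A. and Bj\"orn, J.}, Obstacle and Dirichlet problems on arbitrary nonopen sets in metric spaces, and fine topology, {\it Rev. Mat. Iberoam.} {\bf 31} (2015), 161--214.

\bibitem{BBM} {\sc Bj\"orn, A., Bj\"orn, J. and Mwasa, A.}, Resolutivity and invariance for the Perron method for degenerate equations of divergence type, {\tt arXiv:2008.00883}.

\bibitem{BBS2} {\sc Bj\"orn, A., Bj\"orn, J. and Shanmugalingam, N.}, The Perron method for $p$-harmonic functions in metric spaces, {\it J. Differential Equations} {\bf 195} (2003), 398--429.

\bibitem{BBSdir} {\sc Bj\"orn, A., Bj\"orn, J. and Shanmugalingam, N.}, The Dirichlet problem for $p$-harmonic functions with respect to the Mazurkiewicz boundary, and new capacities, {\it J. Differential Equations} {\bf 259} (2015), 3078--3114.

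\bibitem{BBSj} {\sc Bj\"orn, A., Bj\"orn, J. and Sj\"odin, T.}, The Dirichlet problem for $p$-harmonic functions with respect to arbitrary compactifications, {\it Rev. Mat. Iberoam.} {\bf 34} (2018), 1323--1360; {\tt arXiv:1604.08731}.

\bibitem{Brelot} {\sc Brelot, M.}, Familles de Perron et probl\`eme de Dirichlet, {\it Acta Litt. Sci. Szeged} {\bf 9} (1939), 133--153.

\bibitem{CC} {\sc Constantinescu, C. and Cornea, A.}, {\it Ideale R\"ander Riemannscher Fl\"achen}, Springer, Berlin, 1963.

\bibitem{Hansevi} {\sc Hansevi, D.}, The Perron method for $p$-harmonic functions in unbounded sets in $\R^n$ and metric spaces, {\it Math. Z.} {\bf 288} (2018), 55--74.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T. and Martio, O.}, {\it Nonlinear Potential Theory of Degenerate Elliptic Equations}, 2nd ed., Dover, Mineola, NY, 2006.

\bibitem{Lewis83} {\sc Lewis, J. L.}, Regularity of the derivatives of solutions to certain degenerate elliptic equations, {\it Indiana Univ. Math. J.} {\bf 32} (1983), 849--858.

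\bibitem{Lewis88} {\sc Lewis, J. L.}, Note on a theorem of Wolff, in {\it Holomorphic Functions and Moduli, Vol.~I}, Math. Sci. Res. Inst. Publ. {\bf 10}, pp. 93--100, Springer, New York, 1988.

\bibitem{LMW} {\sc Llorente, J. G., Manfredi, J. J. and Wu, J.-M.}, $p$-harmonic measure is not additive on null sets, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 4} (2005), 357--373.

\bibitem{MO1} {\sc Maeda, F.-Y. and Ono, T.}, Resolutivity of ideal boundary for nonlinear Dirichlet problems, {\it J. Math. Soc. Japan} {\bf 52} (2000), 561--581.

\bibitem{MO2} {\sc Maeda, F.-Y. and Ono, T.}, Properties of harmonic boundary in nonlinear potential theory, {\it Hiroshima Math. J.} {\bf 30} (2000), 513--523.

\bibitem{Wolff} {\sc Wolff, T. H.}, Gap series constructions for the $p$-Laplacian, {\it J. Anal. Math.} {\bf 102} (2007), 371--394.

\end{thebibliography}
\end{document}
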